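# Sorted top-k in rounds, one item at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Mao and Peres determined how many comparisons are needed to list the best $k$ of $n$ items in order in $r$ rounds, up to a polylogarithmic factor for $r\ge3$. We give a short, self-contained proof. The main lower bound follows a single item through the algorithm and treats all $r$ and $k$ at once. The upper bound is quicksort with many pivots and one extra sampled item. It removes the polylogarithmic factor for every $r\ge4$. We also give short proofs of their bounds for noisy comparisons.

## 1. Introduction

There are $n\ge2$ items in an unknown total order, and rank 1 is the best. The *sorted top-$k$* problem is to output the items of ranks $1,\dots,k$ in order. An $r$-round algorithm makes $r$ batches of pairwise comparisons, each chosen using the answers to the earlier batches. It may be randomized but must always be correct. Let $C_r(n,k)$ be the least possible expected number of comparisons on a worst input.

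Throughout, $r$ is fixed, hidden constants depend only on $r$, and
$$F=n^{2/r}k^{1-1/r},\qquad\text{so that}\qquad F^r=n^2k^{r-1}.$$

### Previous results

Randomized sorting ($k=n$) takes $\Theta(n^{1+1/r})$ comparisons. The upper bound is due to Alon, Azar and Vishkin [2], and the lower bound to Alon and Azar [1]. Boppana [3] gave a short counting proof of the lower bound.

For general $k$, the best result I know is the main theorem of Braverman, Mao and Peres [5]:
$$C_1=\Theta(n^2),\qquad C_2=\Theta(n\sqrt k+n^{4/3}),$$
$$\Omega(F+n)\le C_r\le (F+n)\operatorname{polylog}n\quad(r\ge3).$$
Their upper bound has no logarithmic loss when $k>n^{(2r-2)/(2r-1)}$. They ask for bounds that are tight up to a constant factor when $r>2$.

I know of no other proof of this theorem. Their lower bound splits into ranges of $k$ and reduces to a strengthened form of the Alon–Azar theorem, in which some comparisons have already been made. Their upper bound uses two algorithms. Both call the sorting algorithm of [2], and one also calls an extension of the approximate-quantile algorithm of Braverman, Mao and Weinberg [6].

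### What is new

**Theorem 1.** For $1\le k\le n$:

- $C_1=\Theta(n^2)$;
- $C_2=\Theta(n\sqrt k+n^{4/3})$;
- $\Omega(F+n)\le C_3\le O(F+n\sqrt{\log n})$;
- $C_r=\Theta(F+n)$ for every $r\ge4$.

This contains the theorem of [5]. It also answers their question, for sorted top-$k$, when $r\ge4$, and when $r=3$ and $k\ge\sqrt n\,(\ln n)^{3/4}$. For $r=3$ and smaller $k$, our bounds differ by at most a factor $O(\sqrt{\log n})$.

The main contribution is the proof, which is Sections 2 and 3. It uses only the inequalities of Markov, Jensen and Chernoff, and none of the results of [1, 2, 5, 6].

- Lemma 2 replaces the strengthened Alon–Azar theorem and removes the case analysis on $k$ from the lower bound.
- One geometric series replaces the sorting subroutine and the estimates for fractional moments of bucket sizes.
- One order statistic of a random sample replaces the approximate-quantile algorithm.

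Section 4, which is not needed for Theorem 1, reproves the bounds of [5] for noisy sorted top-$k$.

### Sources of ideas

Lemma 2 views an algorithm as an ordered search for the position of one item. Ordered search in rounds is studied in [4]. The lemma can also be read as a per-item version of the counting in [3], and being per-item lets us restrict it to the top $k$. Proposition 4 is known [1]; we prove it by Valiant's argument [9] with the Caro–Wei estimate.

Our basic algorithm is essentially the large-$k$ algorithm of [5], which builds on [2]. We analyse it by the usual pair counting for quicksort. The idea of preparing the second-round pivots during round 1 is from [5]. Bracketing a rank by sampling goes back to Floyd and Rivest [7] and, in this model, to Reischuk [8].

## 2. Lower bounds

Take the order uniformly at random. By fixing the coins, it suffices to consider a deterministic algorithm. Let $B$ be its expected number of comparisons.

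An item that never loses can be moved to the top without changing any answer. So every item except the best must lose a comparison, and
$$B\ge n-1\ge n/2. \tag{1}$$

Take an item $x$ out of the true order. There are $n$ positions where it can be put back. Let $L_i(x)$ be the number of these positions that leave the comparisons and answers of the first $i$ rounds unchanged. Then
$$n=L_0(x)\ge L_1(x)\ge\dots\ge L_r(x)\ge1 .$$
If $x$ is in the top $k$, the output determines its rank, so $L_r(x)=1$.

Put $R_i(x)=L_{i-1}(x)/L_i(x)\ge1$, and let $d_i(x)$ be the number of comparisons involving $x$ in round $i$.

**Lemma 2.** For every item $x$ and round $i$, we have $\mathbb E\,R_i(x)\le1+\mathbb E\,d_i(x)$.

*Proof.* Condition on the order of the other items and on the first $i-1$ rounds. The position of $x$ is now uniform on a set $I$ of size $L_{i-1}(x)$, and the comparisons of round $i$ are determined. Those not involving $x$ have fixed answers. Those involving $x$ cut $I$ into at most $d_i(x)+1$ nonempty pieces $J$, and $L_i(x)$ is the size of the piece containing the true position. So the conditional expectation of $R_i(x)$ is
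$$\sum_J\frac{|J|}{|I|}\cdot\frac{|I|}{|J|}\le d_i(x)+1.\qquad\blacksquare$$

**Proposition 3.** For every $r\ge1$, we have $B\ge F/8$.

*Proof.* Let $X$ be the item of rank $j$, where $j$ is uniform in $\{1,\dots,k\}$ and independent of the order. We estimate $L_1(X)$ from both sides.

*Each round gains a factor $O(B/k)$.* The terms $R_i(x)-1$ are nonnegative, and each comparison involves two items. So Lemma 2 gives
$$\mathbb E\sum_{i=1}^r\bigl(R_i(X)-1\bigr)\le\frac1k\sum_{x}\sum_{i=1}^r\mathbb E\bigl(R_i(x)-1\bigr)\le\frac{2B}{k}. \tag{2}$$
By Markov's inequality and (1), with probability at least $1/2$ every $R_i(X)$ is at most $1+4B/k\le6B/k$. Since $L_r(X)=1$, in that case
$$L_1(X)=R_2(X)\cdots R_r(X)\le(6B/k)^{r-1}.$$

*The first round does not know where the top items are.* We claim that for every $m\ge1$,
$$\Pr[L_1(X)\le m]\le 4mB/n^2. \tag{3}$$
We may assume that $m$ is an integer and, by (1), that $m<n$. Fix $j$ and a window of $m+1$ consecutive ranks containing $j$. For each other rank $j'$ in the window, the items of ranks $j$ and $j'$ form a uniformly random pair. They are therefore compared in round 1 with probability at most $B/\binom n2\le4B/n^2$. If none of these $m$ pairs is compared, then $X$ can move anywhere in the window, and $L_1(X)>m$. This proves (3).

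Taking $m=(6B/k)^{r-1}$ gives
$$\frac12\le\frac{4B}{n^2}\Bigl(\frac{6B}{k}\Bigr)^{r-1}.$$
Hence $F^r=n^2k^{r-1}\le(8B)^r$. $\blacksquare$

**Proposition 4.** If $r=2$, then $B\ge n^{4/3}/4$.

*Proof.* Let $U$ be the set of items unbeaten in round 1. Any two of them can be moved to the top, in either order, without changing the first-round answers. So round 2 must compare them. Hence
$$\mathbb E|U|^2=2\,\mathbb E\binom{|U|}2+\mathbb E|U|\le2B+n\le4B .$$
An item is unbeaten if it is the best among itself and its opponents. By convexity,
$$\mathbb E|U|\ge\sum_x\frac1{1+d_1(x)}\ge\frac{n^2}{n+2B}\ge\frac{n^2}{4B}.$$
Since $(\mathbb E|U|)^2\le\mathbb E|U|^2$, we get $n^4\le(4B)^3$. $\blacksquare$

Inequality (1) and these two propositions give all the lower bounds in Theorem 1.

## 3. Upper bounds

For $r=1$, compare all pairs. Now let $r\ge2$ and let $n$ be large. A solution for a larger $k$ is also a solution for $k$. By increasing $k$ if necessary, it therefore suffices to prove the bound $O(F)$ under the assumption
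$$F\ge n^{4/3}\ \ (r=2),\qquad F\ge n\sqrt{\ln n}\ \ (r=3),\qquad F\ge n\ \ (r\ge4). \tag{4}$$
This implies $k\ge\sqrt n$ for $r=3$, and $k\ge n^{2/3}$ otherwise. In the analysis we identify items with their ranks.

### 3.1 The basic algorithm

The algorithm keeps a set of *pivots*, initially empty. A *bucket* is a maximal interval of ranks containing no pivot. It is *live* if it meets $[1,k]$.

In each round the algorithm chooses new pivots in the live buckets and compares each with all other items of its bucket, asking each pair once. So after each round it knows the rank of every pivot, the contents of every bucket, and which buckets are live.

Draw independent samples $S_1,\dots,S_r$, where $S_i$ contains each item independently with probability $p_i=(k/F)^{r-i}\le1$. Thus
$$p_1=F/n^2,\qquad p_i/p_{i-1}=F/k,\qquad p_r=1 .$$
**In round $i$, the new pivots are the members of $S_i$ that lie in live buckets.**

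Since $p_r=1$, every item of the top $k$ ends as a pivot, so the algorithm is always correct. Round 1 has expected cost at most $n^2p_1=F$. For $i\ge2$:

$(*)$ At the start of round $i$, no live bucket contains a member of $S_{i-1}$.

Suppose $a<b$ are compared in round $i$. Then one of them is in $S_i$. Their bucket is live, so it contains the whole interval $[\min(a,k),b]$, and by $(*)$ this interval misses $S_{i-1}$.

At most $k+d$ pairs give an interval of $d$ ranks: at most $k$ with $a\le k$, and at most $d$ with $a>k$. So the expected cost of round $i$ is at most
$$2p_i\sum_{d\ge1}(k+d)(1-p_{i-1})^d\le2p_i\Bigl(\frac k{p_{i-1}}+\frac1{p_{i-1}^2}\Bigr)=2F\Bigl(1+\frac1{kp_{i-1}}\Bigr). \tag{5}$$

For $i\ge3$ this is at most $4F$, because $kp_{i-1}\ge kp_2=F^2/n^2\ge1$. For $i=2$ it is $O(F)$ whenever $kp_1=kF/n^2\ge1/4$. By (4), this holds if $r=2$ or $k\ge n/4$.

### 3.2 Repairing round 2

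It remains to treat $r\ge3$ and $k<n/4$. Round 2 can be too costly because many of its pivots lie far below the top $k$. We discard those pivots in advance.

Let $\ell=\lceil12\ln n\rceil$. Draw another independent sample $T$, containing each item with probability $\tau=\ell/(2k)\le1$. Make two changes.

1. In round 1, also compare every member of $T$ with every other member of $T\cup S_2$. This identifies the $\ell$-th best member $z$ of $T$, and the set
$$Q=\{z\}\cup\{x\in S_2:x<z\}.$$
If $|T|<\ell$, put $Q=\emptyset$.
2. In round 2, use $Q$ in place of $S_2$.

The algorithm is still always correct.

Call $T$ *good* if $z$ exists and $k<z\le4k$. The counts $|T\cap[1,k]|$ and $|T\cap[1,4k]|$ have means $\ell/2$ and $2\ell$. By the Chernoff bounds, $T$ fails to be good with probability at most $e^{-\ell/6}+e^{-\ell/4}\le2/n^2$. Every run makes $O(n^2)$ comparisons, so this event adds $O(1)$ to the expected cost.

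*Rounds $3,\dots,r$.* Suppose $T$ is good. After round 2, no live bucket contains a member of $Q$. No live bucket contains an item worse than $z$ either, since it would then contain $z$. So $(*)$ still holds for $i\ge3$, and (5) bounds the contribution of each of these rounds by $4F$.

*Round 2.* The expected number of items sharing a bucket with a fixed item after round 1 is at most $2\sum_{d\ge1}(1-p_1)^d\le2/p_1$. These buckets are independent of $T$ and $S_2$. For good $T$ we have $|Q|\le1+|S_2\cap[1,4k]|$. So round 2 contributes at most
$$(1+4kp_2)\cdot\frac2{p_1}\le\frac{10kp_2}{p_1}=10F .$$

*The extra comparisons in round 1.* Their expected number is at most
$$n^2\tau(\tau+p_2)\le\frac{n^2\ell^2+F^2\ell}{k^2}. \tag{6}$$

- If $r=3$, then $k^2=F^3/n^2$. The right side of (6) equals $F(\lambda^2+\lambda)$, where $\lambda=n^2\ell/F^2=O(1)$ by (4).
- If $r\ge4$, then $n^2\le k^3$, so $n\le F=k(n^2/k)^{1/r}\le k^{3/2}$. The right side of (6) is at most $2\ell^2F/\sqrt k=O(F)$.

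This completes the proof of Theorem 1. $\blacksquare$

## 4. Noisy comparisons

Now each answer is correct with probability $2/3$, independently, and comparisons may be repeated. Let $N_r(n,k)$ be the least worst-case number of comparisons of an $r$-round algorithm that succeeds with probability at least $2/3$.

**Theorem 5** ([5]). We have
$$N_1=\Theta(n^2\log 2k),\qquad N_2=\Theta\bigl((n\sqrt k+n^{4/3})\log2k\bigr),$$
and $\Omega(F+n)\le N_r\le O(C_r\log n)$ for every $r$.

We again assume that $n$ is large.

### 4.1 Upper bounds

For $N_r=O(C_r\log n)$, stop the noiseless algorithm before it exceeds ten times its expected cost, and replace each comparison by a majority of $O(\log n)$ repetitions.

For one round, the tournament that [5] uses for $k=1$ extends to every $k$. This makes their $\log^*n$ levels of pivots unnecessary for sorted top-$k$.

**Lemma 6.** For $0<\delta\le1/2$, one round of $O(n^2\log(k/\delta))$ noisy comparisons solves sorted top-$k$ with error at most $\delta$.

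*Proof.* Form a binary tree by repeatedly halving the set of items as evenly as possible. At most $n^22^{-j}$ pairs have their lowest common ancestor at depth $j\ge0$. Compare each such pair $O(j+\log(k/\delta))$ times, so that its majority is wrong with probability at most $\delta4^{-j}/(2k^2)$. Summing over $j$ gives the stated cost.

Afterwards, merge top-$k$ lists from the leaves to the root, using the majorities. This succeeds if, at each node, the majorities between the true top-$k$ lists of its two children are all right. The error is at most $\sum_{j\ge0}2^jk^2\cdot\delta4^{-j}/(2k^2)=\delta$. $\blacksquare$

For two rounds we follow [5]. If $k\ge n^{1/10}$, use $N_2=O(C_2\log n)$. Otherwise, split the items at random into $g=\lceil n^{2/3}\rceil$ nearly equal groups. The top $k$ fall in distinct groups except with probability at most $k^2/g=o(1)$.

Now apply Lemma 6 twice. In round 1, find the best item of each group with error $1/(10k)$. In round 2, find the sorted top $k$ of the winners with error $1/10$. The cost is $O(n^{4/3}\log2k)$. Only $k$ groups matter, so the error is at most $1/5+o(1)$.

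### 4.2 The lower bound $\Omega(F+n)$

A noiseless algorithm can simulate the noise. So consider a deterministic noiseless algorithm that makes at most $B$ comparisons and errs with probability at most $1/3$ on a random order.

List the items as the algorithm first mentions them, in a comparison or as its claimed best item. Each is chosen using only the relative order of earlier ones, so it is the best with probability $1/n$. Hence $(2B+1)/n\ge2/3$. This gives $B=\Omega(n)$, and after enlarging $B$ by a constant factor we may assume $B\ge n$.

Inequalities (2) and (3) still hold. Fix an item $x$, the order of the others, and a transcript whose output lists $x$. At most one of the $L_r(x)$ equally likely positions of $x$ makes this output right. So if $L_r(x)\ge2$, the output is at least as likely to be wrong as right. Summing over $x$ and dividing by $k$,
$$\Pr[\text{right and }L_r(X)\ge2]\le\Pr[\text{wrong}]\le1/3 .$$
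Thus $\Pr[L_r(X)=1]\ge1/3$.

By (2), all $R_i(X)$ are at most $13B/k$ with probability at least $5/6$. So $L_1(X)\le(13B/k)^{r-1}$ with probability at least $1/6$, and (3) gives $B=\Omega(F)$.

### 4.3 The lower bounds for one and two rounds

As in [5], we find two adjacent top items that were rarely compared, by moving pairs to the front of a block. A single argument covers $r=1,2$ and all $k$.

**Parameters.** For $r=2$, put $G=\max(n\sqrt k,n^{4/3})$ and $w=\lfloor n^2/G\rfloor$. For $r=1$, put $G=n^2$ and $w=n$, and regard the algorithm as having two rounds, the first of them empty. Let
$$m=\max(1,\lfloor k/w\rfloor),\qquad s=\lceil\min(k,w)/100\rceil,\qquad t=\lfloor\log_{12}s\rfloor .$$
Then $mw^2\ge\max(w^2,kw/2)\ge G/4$. Also $w\ge\lfloor\sqrt n\rfloor$, so $t+1=\Theta(\log2k)$.

Suppose a deterministic algorithm makes at most $B=\varepsilon(t+1)G$ comparisons, where $\varepsilon=10^{-6}$. We show that its error on a random order exceeds $1/3$.

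**Most pairs in a block are rarely compared.** Choose one of the first $m$ blocks of $w$ consecutive ranks uniformly at random, and let $W$ be its set of items. The expected number of comparisons inside $W$ is:

- in round 1, zero if $r=1$, and at most $Bw^2/n^2\le\varepsilon(t+1)w$ if $r=2$;
- in round 2, at most $B/m\le4\varepsilon(t+1)w^2$.

Call an ordered pair $(u,v)$ of distinct items of $W$ *light* if:

1. each of $u,v$ is in at most $t$ first-round comparisons inside $W$;
2. they are not compared with each other in round 1;
3. they are compared with each other at most $t$ times in round 2.

The expected numbers of ordered pairs violating these conditions are at most $4\varepsilon w^2$, $2\varepsilon w^2$ and $8\varepsilon w^2$, respectively. So with probability at least $0.99$, all but at most $w^2/100$ of them are light.

Condition on the block, the ranks of the items outside $W$, and the first-round answers. These determine the second-round comparisons and the light pairs. Assume that the event just described holds. An order of $W$ now has probability proportional to its *weight* $2^{-c}$, where $c$ counts the first-round answers inside $W$ that it contradicts.

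**Some adjacent pair is never tested.** Generate each second-round answer as follows: with probability $1/3$ give the truth, and otherwise toss a fair coin. This is the required noise. Call a pair *blind* if it was not compared in round 1 and all its second-round answers are coin tosses. A light pair is blind with probability at least $(2/3)^t$, independently of the order and of pairs disjoint from it.

Reveal the order of $W$ from the top, two items at a time, for $s$ steps. Also reveal whether each of these pairs is blind. At every step, at least $(w-2s)^2-w^2/100\ge0.9w^2$ light pairs remain.

Each remaining light pair $(u,v)$ comes next with conditional probability at least $4^{-t}/w^2$. Indeed, moving $u,v$ to the front of the remaining order is an at most $w^2$-to-one map, and it lowers the weight by a factor of at most $2^{2t}$.

So each step reveals a blind pair with conditional probability at least $0.9\cdot6^{-t}$. The probability that no step does is at most
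$$(1-0.9\cdot6^{-t})^s<0.17 .$$
To check this, note that the left side is at most $0.1$ if $t=0$. If $t\ge1$, it is at most $e^{-1.8}$, since $s\ge12^t$.

**Swap the pair.** On the event that a blind pair is revealed, exchange the ranks of the first such pair, keeping all the second-round randomness fixed. This is an involution that preserves probabilities and every answer. It changes the correct output, because the better item of the pair has position at most $2s-1\le\min(k,w)$ in its block, and so lies in the top $k$.

The algorithm is therefore wrong on at least half of this event. Its error is at least $0.99\cdot0.83/2>1/3$. This proves Theorem 5. $\blacksquare$
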